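\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\inv}{^{-1}}
\newcommand{\oL}{\overline{\Lambda}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\rk}{rk}

\begin{document}

\title[Rational closures for arbitrary left-orders]{Rational Closures of Group Rings of
Locally Indicable Groups with Arbitrary Left-Orders}
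\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $F$ be a field of characteristic zero and let $\leq$ be any left-order, Conradian or not, of a
locally indicable group $G$. We prove that the rational closure of $F[G]$ in the endomorphism ring of
the space $F((G))$ of power series with well-ordered support is the Hughes-free division ring of
fractions of $F[G]$. This confirms a conjecture of Dubrovin for these group rings. The rational
closure is also a division ring for every left-ordered group which is amenable modulo a locally
indicable normal subgroup, and such groups satisfy the strong Atiyah conjecture. Finally, we embed
$F[G]$ into a division ring when $G$ is the group of all lifts to the real line of
orientation-preserving $C^1$-diffeomorphisms of the circle.
\end{abstract}

\maketitle

\section{Introduction}

Our subject is the action of the group ring $F[G]$ of a left-ordered group $G$ on the vector space
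$F((G))$ of power series with well-ordered support. N.I. Dubrovin showed that each non-zero element of
$F[G]$ acts bijectively, and he conjectured that the rational closure of $F[G]$ in $\End(F((G)))$ is a
division ring (cf. \cite{Du,Be} and \cite[Section 2.3]{JLi}). This would answer Mal'cev's question
whether $F[G]$ embeds into a division ring, which is still open (cf. \cite{MD}). Our main result,
Theorem \ref{main}, proves the conjecture for \emph{every} left-order of a locally indicable group when
$F$ is a field of characteristic zero, and it identifies the rational closure with the Hughes-free
division ring of fractions. The theorem also applies to certain groups which are not locally indicable:
it suffices that the stabilizers of the proper cuts of $G$ are locally indicable and that the powers of
some central element are cofinal. In Section \ref{applications} we deduce the conjecture, again in
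characteristic zero, for left-ordered groups with a locally indicable normal subgroup and amenable
factor group, and we show that these groups satisfy the strong Atiyah conjecture. We close with the
group of lifts of $C^1$-diffeomorphisms of the circle. In characteristic zero this example extends
Dubrovin's embedding theorem for the universal covering group of ${\rm SL}_2(\mathbb R)$
(cf. \cite{BD}).

The closest earlier result is due to J. Gr\"ater. By \cite[Theorem 8.1]{Gr}, a division ring of
fractions of a crossed product which is free with respect to a \emph{Conradian} left-order coincides
with Dubrovin's rational closure for that order. Together with the existence theorem of
A. Jaikin-Zapirain and D. L\'opez-\'Alvarez \cite{JL} this settles the conjecture for Conradian
left-orders in characteristic zero \cite[Corollary 8.4]{Gr}. Gr\"ater builds up the action on $F((G))$
along the convex jumps of the order. A general left-order need not have any proper non-trivial convex
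subgroup, so a different method is required. We remove the restriction on the order, but we do not
reach the generality of \cite{Gr} with regard to the coefficients: crossed products and fields of
positive characteristic are not covered. For recent work on the existence of Hughes-free division rings
in that setting see \cite{FGS}.

The proof assigns a sum to every power series, by transfinite recursion along its truncations
(Theorem \ref{summation}). Such recursions are familiar from commutative valuation theory
(cf. \cite{MR}). The difficulty here is to respect all linear relations over the group ring when a
limit point of the support is passed. To overcome it we use the rank metric of a von Neumann algebra
and two facts proved in Section \ref{rank}. The first is an approximation of rational expressions by
finite sums. It combines the structure theorem \cite[Theorem 6.1]{Gr} with Rokhlin towers, in the
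spirit of \cite{AC} and of the natural extensions of rank functions in \cite{JL}. The second is an
invertibility statement related to P.A. Linnell's theorem on right-ordered groups \cite{Li}. Its proof
is the wandering vector argument of H. Helson and D. Lowdenslager \cite{HL} and W. Arveson \cite{Ar}.

\section{Left-Orders and Cuts}

Throughout, $G$ is a non-trivial group with unit element $e$ and with a linear order $\leq$ which is
invariant under left multiplication. We put $P=\{g\in G\mid g\geq e\}$ and $Q=P\setminus\{e\}$. The
reverse order is a left-order as well. A group is locally indicable if each of its non-trivial
finitely generated subgroups maps onto $\Z$.

\begin{definition}
A cut is a non-empty subset $q$ of $G$ such that $g\leq h\in q$ implies $g\in q$. It is proper if
$q\neq G$, and it is a limit cut if it has no largest element.
\end{definition}

In particular, $G$ is a limit cut. The cuts are linearly ordered by inclusion, and $G$ permutes them by
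left multiplication. The stabilizer of $q$ in a subgroup $H$ is denoted by $H_q$. The proper cuts of the
reverse order are the complements of the proper cuts of $\leq$, so they have the same stabilizers.

\begin{lemma}\label{neworder}
Let $p$ be a cut and $g\in G$. Then $Pp\inv=p\inv$ and $gp\inv=\{x\in G\mid g\in xp\}$. If $g\notin p$,
then all elements of $gp\inv$ are strictly positive in a suitable left-order of $G$.
\end{lemma}

{\bf Proof.} The two equations are immediate. Define $x\prec y$ if $xp\subsetneq yp$, or if $xp=yp$ and
$x<y$. This is a left-order. If $g\in xp\setminus p$, then $p\subsetneq xp$ and hence $e\prec x$.\qed

\section{Continuous Endomorphisms}

Let $F$ be a commutative field. The rational closure of a subring in a ring $S$ is the smallest subring
of $S$ which contains it and is closed under those inverses that exist in $S$. We write $V=F((G))$ for
the space of series $m=\sum m_gg$ with $m_g\in F$ and well-ordered support. If $m\neq0$, then $v(m)$ is
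the least element of $\supp m$ and $m_{v(m)}v(m)$ is the leading term of $m$. The parts of $m$ supported
on a cut $q$ and on $\{x\mid x<g\}$ are denoted by $m|_q$ and $m_{<g}$. Left multiplication embeds
$F[G]$ into $\End(V)$. For a subgroup $\Gamma$ of $G$ let $\R_\Gamma$ be the rational closure of
$F[\Gamma]$ in $\End(V)$.

A family of series is summable if the union of the supports is well-ordered and each $g$ lies in only
finitely many of them. An endomorphism is continuous if it preserves summable families and their sums.
The continuous endomorphisms form a ring $\E\supseteq F[G]$. Each $\varphi\in\E$ is determined by its
matrix $(\varphi_{h,g})$, where $\varphi(g)=\sum_h\varphi_{h,g}h$. Composition corresponds to the matrix
product, in which all sums are finite.

\begin{definition}
We call $\varphi\in\E$ increasing if $\varphi(g)\neq0$ for all $g\in G$ and the map
$\hat\varphi:G\to G$, $g\mapsto v(\varphi(g))$, is strictly increasing. If $\hat\varphi$ is also
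surjective, then $\varphi$ is called monotone.
\end{definition}

\begin{theorem}[Dubrovin, cf. {\cite[Theorems 7.8 and 7.10]{Gr}}]\label{dubrovin}
Every monotone element of $\E$ is a unit of $\E$.
\end{theorem}

\begin{lemma}\label{matrix}
A matrix $(\varphi_{h,g})$ belongs to a continuous endomorphism if and only if there is no infinite
sequence of distinct pairs $(h_i,g_i)$ with $\varphi_{h_i,g_i}\neq0$, $g_1\leq g_2\leq\dots$, and
$h_1\geq h_2\geq\dots$.
\end{lemma}

{\bf Proof.} By \cite[Proposition 7.7]{Gr} continuity can be tested on the families of terms of single
series. So the matrix belongs to an element of $\E$ if and only if, for each well-ordered
$Y\subseteq G$, the columns indexed by $Y$ are summable. A sequence as above violates this for
$Y=\{g_1,g_2,\dots\}$. Conversely, if summability fails for $Y$, then there are distinct pairs
$(h_i,g_i)$ with $\varphi_{h_i,g_i}\neq0$ and $g_i\in Y$ such that $(h_i)$ is strictly decreasing or
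constant. As $Y$ is well-ordered, $(g_i)$ has a non-decreasing subsequence.\qed\medskip

The lemma has two consequences. Firstly, the ring $\E$ formed over a subfield of $F$ is a subring of
$\E$. Secondly, transposition $\varphi\mapsto\varphi^t$ is an anti-isomorphism from $\E$ onto the
corresponding ring for the reverse order, and it sends $g\in G$ to $g\inv$.

\begin{lemma}\label{transpose}
If $\varphi\in\E$ is increasing and $\varphi^t$ is increasing for the reverse order, then $\varphi$ is
monotone.
\end{lemma}

{\bf Proof.} The assumption on $\varphi^t$ says that $\rho(h)=\max\{g\mid\varphi_{h,g}\neq0\}$ exists for
all $h$ and that $\rho$ is strictly increasing. Let $h\in G$ and $g=\rho(h)$. Then
$\hat\varphi(g)\leq h$ and $\rho(\hat\varphi(g))\geq g=\rho(h)$. Hence $\hat\varphi(g)=h$.\qed

\section{The Rank Metric}\label{rank}

Let $H$ be locally indicable. A division ring $D$ generated by its subring $F[H]$ is Hughes-free if,
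whenever $N\unlhd C\leq H$ and $C/N=\langle tN\rangle$ is infinite cyclic, the powers of $t$ are linearly
independent over the rational closure of $F[N]$ in $D$ (cf. \cite[Proposition 5.2]{Gr}). By I. Hughes
\cite{Hu} such a ring is unique up to an isomorphism fixing $F[H]$.

In the rest of this section and in the next one $F$ is a subfield of $\C$. For a subgroup $C$ of $G$, an
epimorphism $\chi:C\to\Z$, and $n\geq1$ consider
\[X_{C,\chi,n}=\{x:G\to\Z/n\Z\mid x(gc)=x(g)+\chi(c)\mbox{ for all }g\in G,\ c\in C\}.\]
This is a coset of a closed subgroup of $(\Z/n\Z)^G$. The left shift by $G$ preserves it together with
its Haar probability measure. Let $X$ be the product of all these probability spaces and
$\A=L^\infty(X)$. The von Neumann algebra crossed product $\A\rtimes G$ has a faithful normal tracial
state $\tau$. For each triple $(C,\chi,n)$ the events $x(e)=-i$ define pairwise orthogonal projections
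$\varepsilon_i\in\A$, $i\in\Z/n\Z$, with
\begin{equation}\label{tower}
\sum\varepsilon_i=1,\qquad\tau(\varepsilon_i)=1/n,\qquad
c\,\varepsilon_ic\inv=\varepsilon_{i+\chi(c)}\quad(c\in C).
\end{equation}

Let $\U$ be the ring of operators affiliated with $\A\rtimes G$, and let $\rk x$ be the trace of the
range projection of $x\in\U$. We use the standard facts (cf. \cite[Chapters 8 and 9]{Lu}) that
$\rk(x+y)\leq\rk x+\rk y$, that $\rk(xy)\leq\min\{\rk x,\rk y\}$, and that $x$ is a unit if and only if
$\rk x=1$. The closure of $S\subseteq\U$ in the metric $\rk(x-y)$ is denoted by $\overline S$. The
closure of a subring is a subring. For $Y\subseteq G$ we write $\A Y$ for the set of \emph{finite} sums
$\sum a_yy$ with $a_y\in\A$ and $y\in Y$.

For a subgroup $H$ of $G$ let $D_H$ be the rational closure of $F[H]$ in $\U$. The operators affiliated
with the group von Neumann algebra of $H$ form a von Neumann regular subring of $\U$, so $D_H$ is also
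the rational closure in that subring.

\begin{theorem}[cf. \cite{JL}]\label{JLA}
If $H$ is locally indicable, then $D_H$ is a Hughes-free division ring of fractions of $F[H]$.
\end{theorem}

By \cite[Theorem 2.13, Propositions 2.10 and 5.6]{Gr} this division ring is free with respect to a
Conradian left-order of $H$ of maximal rank. That order is unrelated to $\leq$, and we need it only for
the following form of Gr\"ater's structure theorem.

\begin{theorem}[cf. {\cite[Theorem 6.1]{Gr}}]\label{structure}
Let $H$ be locally indicable. There is an ordinal-valued function $cp$ on $D_H$ with this property. If
$x\in D_H$ is not a scalar multiple of an element of $H$, then there are $h\in H$ and
$N\unlhd C\leq H$, with $C/N$ isomorphic to a non-trivial ordered subgroup of $\mathbb Q$, such that
$h\inv x\in D_C$ and each coefficient $d\in D_N$ of $h\inv x$ in the Mal'cev--Neumann division ring
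$D_N((C/N))\supseteq D_C$ satisfies $cp(d)<cp(x)$.
\end{theorem}

\begin{proposition}\label{approximation}
If $H$ is a locally indicable subgroup of $G$, then $D_H\subseteq\overline{\A H}$.
\end{proposition}

{\bf Proof.} We show $x\in\overline{\A H}$ by induction on $cp(x)$ and may assume that $h,N,C$ are as in
Theorem \ref{structure}. Since $h\inv x$ involves only finitely many elements of $C$, we may shrink $C$
so that $C/N$ is infinite cyclic with positive generator $tN$. Let $\chi:C\to\Z$ have kernel $N$ and
$\chi(t)=1$. For a suitable $j$ the element $y=h\inv xt^j$ has an expansion $\sum_{i\geq0}y_it^i$ in the
skew power series ring $D_N[[t]]$. Up to factors from $N$ the $y_i$ are the coefficients in
Theorem \ref{structure}, so they lie in $\overline{\A H}$ by induction. As $D_C$ is the Ore division ring
of fractions of $D_N[t]$, there are $a,b\in D_N[t]$ with $a\neq0$ and $ay=b$.

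Fix $n$, take the projections \eqref{tower}, and put $s=t(1-\varepsilon_0)$. The $\varepsilon_i$ commute
with $F[N]$ and hence with $D_N$. Therefore
\[sd=(tdt\inv)s\quad(d\in D_N),\qquad s^n=t^n\prod_i(1-\varepsilon_i)=0,\qquad\rk(t^i-s^i)\leq i/n.\]
Substituting $s$ for $t$ thus defines a ring homomorphism $\theta:D_N[[t]]\to\U$, and
$\theta(y)=\sum_{i<n}y_is^i$ lies in $\overline{\A H}$. In $\U$ we have
\[a(y-\theta(y))=(b-\theta(b))+(\theta(a)-a)\theta(y).\]
The right side has rank at most $\kappa/n$, where $\kappa$ depends only on the degrees of $a$ and $b$.
Since $a$ is a unit and $n$ is arbitrary, $y$ and hence $x$ lie in $\overline{\A H}$.\qed

\begin{proposition}\label{wandering}
Let $Q'$ be the set of strictly positive elements of any left-order of $G$. If $T\in\Mat_n(\A Q')$, then
$1-T$ is a unit of $\Mat_n(\U)$. In particular, $1\notin\overline{\A Q'}$.
\end{proposition}

{\bf Proof.} Put $\A_n=\Mat_n(\A)$, $\mathcal N=\A_n\rtimes G$, and $a=1-T$. Let $\tau$ be the normalized
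trace of $\mathcal N$ and let $E$ be the conditional expectation onto $\A_n$, extended to
$L^1(\mathcal N)$. Let $\mathcal K\subseteq L^2(\mathcal N)$ be the closed span of all $axg$ with
$x\in\A_n$ and $g\in Q'$, and let $\eta$ be the component of $a$ orthogonal to $\mathcal K$. Since $Q'$
is a semigroup not containing $e$, we have $E(\mathcal K)=0$ and $E(\eta)=E(a)=1$.

For $x\in\A_n$ and $g\in Q'$ we have $axg\in\mathcal K$ and $\mathcal Kxg\subseteq\mathcal K$. Hence
$\eta xg\in\mathcal K$, which gives $\tau(\eta^*\eta xg)=0$. Taking adjoints we get the same equation for
$g\inv\in Q'$, and so for all $g\neq e$. Consequently
\[\eta^*\eta=E(\eta^*\eta)\geq E(\eta)^*E(\eta)=1,\]
and $\eta$ is a unit of $\Mat_n(\U)$. If a projection $\pi\in\mathcal N$ satisfies $\pi a=0$, then
$\pi\mathcal K=0$, so $\pi\eta=0$ and $\pi=0$. Thus the range projection of $a$ is $1$ and $a$ is a unit.
For $n=1$ this shows that $1$ has distance one from $\A Q'$.\qed\medskip

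Let $\mm$ be the set of all elements $u(1-T)\inv w$ of $\U$, where $u$ is a row over $\A P$, $T$ is a
square matrix over $\A Q$, and $w$ is a column over $\A Q$. We put $\OO=\A+\mm$.

\begin{lemma}\label{local}
The set $\OO$ is a ring containing $\A P$, and $\mm$ is an ideal of $\OO$ containing $\A Q$. For
$c\in F^\times$ each element of $c+\overline\mm$ is a unit of $\U$ with inverse in $\overline\OO$. In
particular, $c\notin\overline\mm$.
\end{lemma}

{\bf Proof.} The set $\mm$ contains $\A Q$ and is stable under multiplication by $\A$ on both sides.
Block diagonal matrices show that it is closed under sums. The identities
\[u(1-T)\inv w\cdot u'(1-T')\inv w'=\begin{pmatrix}u&0\end{pmatrix}
\begin{pmatrix}1-T&-wu'\\0&1-T'\end{pmatrix}\inv\begin{pmatrix}0\\w'\end{pmatrix},\]
\[\big(1-u(1-T)\inv w\big)\inv=1+u(1-T-wu)\inv w\]
show that it is closed under products and that $1+\mm$ is a group of units. A limit of units has rank
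one and is a unit, and $\rk(x\inv-y\inv)=\rk(x-y)$ for units $x,y$. Hence $1+\overline\mm$ is a group of
units too.\qed\medskip

Finally we pass to an ultrapower $\W$ of $\U$ in which every family of at most $|G|$ internal subsets
with the finite intersection property has a common element (cf. \cite[Section 6.1]{CK}). The ultralimit
of $\rk$ defines a pseudometric on the ring $\W\supseteq\U$. For $S\subseteq\U$ let $[S]$ be the closure
in $\W$ of the ultrapower of $S$. Then $[S]\cap\U=\overline S$ and $[S][S']\subseteq[SS']$.

\begin{definition}
A gauge is a left $\A P$-submodule $B$ of $\U$. For $g\in G$ and for a cut $q$ we put $B_g=g[B]$ and
$B_q=\bigcap_{g\in q}B_g$.
\end{definition}

Thus $B_{g'}\subseteq B_g$ for $g\leq g'$, and $hB_q=B_{hq}$ for $h\in G$. The ring $\OO$ is a gauge, and
so is $\A p\inv$ for every cut $p$ by Lemma \ref{neworder}.

\begin{proposition}\label{gauge}
Let $B$ be a gauge and $q$ a cut.
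\begin{enumerate}
\item If $H$ is a locally indicable subgroup of $G_q$, then $D_HB_q\subseteq B_q$.
\item If $w_g\in\W$, $g\in q$, satisfy $w_{g'}-w_g\in B_g$ for $g\leq g'$, then
      $\bigcap_{g\in q}(w_g+B_g)$ is non-empty and hence a coset of $B_q$.
\end{enumerate}
\end{proposition}

{\bf Proof.} (1): The additive group $B_q$ is closed and is stable under $\A$ and $H$. It is therefore
stable under $\overline{\A H}$, and Proposition \ref{approximation} applies.

(2): For $g\in q$ and $n\geq1$ consider the internal set of those $w$ for which almost all components of
$w-w_g$ have distance less than $1/n$ from $gB$. Any finitely many of these sets contain $w_{g'}$, where
$g'$ is the largest $g$ involved. So all of them have a common element.\qed

\section{A Summation Theorem for Power Series}\label{sums}

In this section $\Gamma$ is a subgroup of $G$ such that $\Gamma_q$ is locally indicable for every proper
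cut $q$. According to our notation, $\OO_G=\bigcap_{g\in G}g[\OO]$.

\begin{theorem}\label{summation}
There is an $F[\Gamma]$-linear map $\Sigma:V\to\W/\OO_G$ such that, for all $g\in G$, we have
$\Sigma(g)=g+\OO_G$, and $\Sigma(m)\subseteq g[\OO]$ whenever $m_{<g}=0$.
\end{theorem}

The proof requires some preparation. We define subspaces $M_\alpha$ of $V$ for all ordinals $\alpha$,
starting with $M_0=0$ and taking unions at limit ordinals. Given $M_\alpha$ and a cut $q$, put
\begin{align*}
M_\alpha(q)&=\{m\in M_\alpha\mid\supp m\subseteq q\},\\
L_\alpha(q)&=\{m\in V\mid\supp m\subseteq q,\ m_{<g}\in M_\alpha\mbox{ for all }g\in q\},
\end{align*}
and let $M_{\alpha+1}$ be the sum of $M_\alpha$ and all $L_\alpha(q)$ with $q$ proper. If $q$ has a
largest element $g$, then $L_0(q)=Fg$, and otherwise $L_0(q)=0$. Hence $M_1=F[G]$, and for $\alpha\geq1$
only limit cuts contribute new elements.

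\begin{lemma}\label{filtration}
\begin{enumerate}
\item Each $M_\alpha$ is an $F[G]$-submodule which is stable under all truncations $m\mapsto m|_r$.
      In particular, $L_\alpha(q)\cap M_\alpha=M_\alpha(q)$.
\item $M_{\alpha+1}(q)/M_\alpha(q)=\bigoplus_rL_\alpha(r)/M_\alpha(r)$, where $r$ runs over the proper
      cuts contained in $q$.
\item $L_\alpha(G)=V$ for large $\alpha$.
\end{enumerate}
\end{lemma}

{\bf Proof.} Assume (1) for $\alpha$ and let $m\in L_\alpha(q)$. If $r\supseteq q$, then $m|_r=m$. If
$r\subsetneq q$, then $m|_r=(m_{<g})|_r\in M_\alpha$, where $g\in q\setminus r$. Together with
$xL_\alpha(q)=L_\alpha(xq)$ for $x\in G$ this proves (1) by induction. Truncation at $q$ shows that the
summands in (2) span. If $m_i\in L_\alpha(r_i)$ with $r_1\subsetneq\dots\subsetneq r_n$ and
$\sum m_i\in M_\alpha$, then truncation at $r_1$ gives $m_1\in M_\alpha$. So the sum is direct.

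For (3) take $\alpha$ with $M_{\alpha+1}=M_\alpha$. It suffices to show that $M_\alpha$ contains every
non-zero $m$ whose support is bounded above, and we use induction on the order type of the support. The
smallest cut $q\supseteq\supp m$ is proper, and for $g\in q$ the support of $m_{<g}$ has smaller order
type. Hence $m\in L_\alpha(q)\subseteq M_\alpha$.\qed\medskip

A \emph{pair} $(H,q)$ consists of a limit cut $q$ and a subgroup $H$ of $\Gamma_q$. It is called proper
if $q$ is proper, and in this case $D_H$ is a division ring. We write $(K,r)\leq(H,q)$ if $K\subseteq H$
and $r\subseteq q$. Tensor products are taken over $F$, and an $F$-linear map $\Lambda$ with values in
$\W$ is applied to tensors by the rule $\Lambda(d\otimes m)=d\Lambda(m)$.

Let $(H,q)$ be a pair and $B$ a gauge. An $F[H]$-linear map $\Lambda:M_\alpha(q)\to\W$ is called
\emph{$B$-bounded} if $m_{<g}=0$ implies $\Lambda(m)\in B_g$, for all $g\in G$. By
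Proposition \ref{gauge}(2) such a map has a limit
\[\oL:L_\alpha(q)\to\W/B_q,\qquad\oL(m)=\bigcap_{g\in q}\big(\Lambda(m_{<g})+B_g\big),\]
which is $F[H]$-linear because $(hm)_{<hg}=h\,m_{<g}$. If $\Lambda'$ is $\Lambda$ itself or a $B$-bounded
extension of it, then
\begin{equation}\label{limit}
\oL(m)=\Lambda'(m)+B_q\quad\mbox{whenever both sides are defined.}
\end{equation}
For a proper pair, $\W/B_q$ is a left $D_H$-vector space by Proposition \ref{gauge}(1). Then $\oL$ extends
$D_H$-linearly to $D_H\otimes L_\alpha(q)$, and \eqref{limit} holds for tensors as well.

\begin{definition}
We define two notions by a simultaneous recursion on $\alpha\geq1$.
\begin{enumerate}
\item An $\alpha$-evaluation for a pair $(H,q)$ consists of a gauge $B$ and a $B$-bounded $F[H]$-linear
      map $\Lambda:M_\alpha(q)\to\W$ which annihilates $Z_\gamma(K,r)$ for all $1\leq\gamma<\alpha$ and
      all proper pairs $(K,r)\leq(H,q)$.
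\item For a proper pair $(H,q)$, the subspace $Z_\alpha(H,q)$ of $D_H\otimes L_\alpha(q)$ is the common
      kernel of the limits $\oL$ of all $\alpha$-evaluations for $(H,q)$, with all possible gauges.
\end{enumerate}
\end{definition}

{\bf Remarks.}
\begin{enumerate}
\item An evaluation restricts to an evaluation for any smaller ordinal and any smaller pair. In
      particular, $Z_\alpha(K,q)\subseteq Z_\alpha(H,q)$ for $K\subseteq H$.
\item $Z_\alpha(H,q)$ contains $h\otimes m-1\otimes hm$ for all $h\in H$ and $m\in L_\alpha(q)$.
\item Let $x\in\Gamma$. Induction on $\alpha$ shows that $\Lambda\mapsto x\Lambda(x\inv\,\cdot\,)$ maps the
      $\alpha$-evaluations for $(H,q)$ onto those for $(xHx\inv,xq)$, and that
      $d\otimes m\mapsto xdx\inv\otimes xm$ maps $Z_\alpha(H,q)$ onto $Z_\alpha(xHx\inv,xq)$.
\end{enumerate}

Statement ${\bf B}_\alpha$ below is the central point. It says that a relation which holds in the limit
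for all evaluations holds exactly for each of them.

\begin{lemma}\label{induction}
The following hold for all $\alpha\geq1$ and all pairs $(H,q)$.
\begin{enumerate}
\item[${\bf A}_\alpha$:] For $1\leq\beta\leq\alpha$, each $\beta$-evaluation for $(H,q)$ extends to an
      $\alpha$-evaluation with the same gauge.
\item[${\bf B}_\alpha$:] If $q$ is proper, then each $\alpha$-evaluation for $(H,q)$ annihilates
      $Z_\alpha(H,q)\cap(D_H\otimes M_\alpha(q))$.
\end{enumerate}
\end{lemma}

{\bf Proof.} Assume both statements for all smaller ordinals and all pairs.\smallskip

${\bf A}_\alpha$: At limit ordinals we take unions. So it suffices to extend a $\beta$-evaluation
$\Lambda$ with gauge $B$, where $\beta<\alpha$, to a $(\beta+1)$-evaluation. Choose a representative $r$
of each $H$-orbit of proper limit cuts contained in $q$, and put
\[K=H_r,\qquad Y=D_K\otimes L_\beta(r),\qquad Y_0=D_K\otimes M_\beta(r),\qquad Z=Z_\beta(K,r).\]
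The restriction of $\Lambda$ is a $\beta$-evaluation for $(K,r)$, so its limit $\oL:Y\to\W/B_r$ vanishes
on $Z$. By ${\bf B}_\beta$ the map $\Lambda$ vanishes on $Y_0\cap Z$. Hence it extends from $Y_0$ to a
$D_K$-linear map on $Y_0+Z$ which is zero on $Z$, and this map lifts $\oL$ by \eqref{limit}. On a
complement of $Y_0+Z$ in $Y$ we choose any $D_K$-linear lift of $\oL$. We obtain
$\Lambda_r:Y\to\W$, and $m\mapsto\Lambda_r(m)=\Lambda_r(1\otimes m)$ is $F[K]$-linear by Remark (2).

Therefore $\Lambda_{hr}(m)=h\Lambda_r(h\inv m)$, for $h\in H$ and $m\in L_\beta(hr)$, depends only on the
cut $hr$. Now a map $\Lambda_r$ is defined for every proper limit cut $r\subseteq q$. It agrees with
$\Lambda$ on $M_\beta(r)$, it satisfies
\begin{equation}\label{lift}
\Lambda_r(m)\in\Lambda(m_{<g})+B_g\qquad(m\in L_\beta(r),\ g\in r),
\end{equation}
and by Remarks (1) and (3) it annihilates $Z_\beta(K',r)$ for all subgroups $K'$ of $H_r$. By
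Lemma \ref{filtration}(2) these maps and $\Lambda$ combine to an $F[H]$-linear map on $M_{\beta+1}(q)$.

It remains to check that this map is $B$-bounded. Let $m_{<g}=0$ and write $m=m_0+\sum m_i$ with
$m_0\in M_\beta(q)$ and $m_i\in L_\beta(r_i)$. We may remove from each summand its part below $g$. Then
$\Lambda(m_0)\in B_g$. For each $i$ either $m_i=0$, or $g\in r_i$ and $\Lambda_{r_i}(m_i)\in B_g$ by
\eqref{lift}.\smallskip

${\bf B}_\alpha$: Let $w\in Z_\alpha(H,q)\cap(D_H\otimes M_\alpha(q))$ and choose $0\leq\beta<\alpha$ with
$w\in D_H\otimes M_{\beta+1}(q)$. By ${\bf A}_\alpha$ and \eqref{limit},
\begin{equation}\label{flat}
\Lambda(w)\in B_q\quad\mbox{for each $(\beta+1)$-evaluation $\Lambda$ for $(H,q)$ with gauge $B$.}
\end{equation}
Let $J\subseteq D_H\otimes M_{\beta+1}(q)$ be the $D_H$-span of the elements $h\otimes m-1\otimes hm$,
$h\in H$, and of the spaces $Z_\gamma(K,r)$ with $1\leq\gamma\leq\beta$ and $(K,r)\leq(H,q)$. Every
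$(\beta+1)$-evaluation, and hence every $\alpha$-evaluation, annihilates $J$. So it suffices to prove
$w\in J$. We first show
\begin{equation}\label{claim}
w\in J+D_H\otimes L_\beta(q).
\end{equation}

Suppose not. Then there is a $D_H$-linear form $\lambda:D_H\otimes M_{\beta+1}(q)\to D_H$ which vanishes
on the right side of \eqref{claim} but not on $w$. Since $M_\beta(q)\subseteq L_\beta(q)$, it comes from an
$F[H]$-linear map
\[\lambda:\bigoplus_{r\subseteq q}L_\beta(r)/M_\beta(r)\longrightarrow D_H\]
which is zero on the summand $r=q$. Only finitely many summands are involved in $w$. Hence there is a cut
$p\subsetneq q$ such that $\lambda(w)$ remains non-zero when we replace $\lambda$ by zero on all summands
outside the $H$-orbit of $p$. We make this replacement. Each $Z_\beta(K,r)$ involves only one summand,
so it is still annihilated.

Let $(u_i)$ be a basis of $D_H$ as a left $D_{H_p}$-vector space. Then
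$D_H=\bigoplus_ihD_{H_p}u_i$ for each $h\in H$, and $hD_{H_p}$ depends only on $hp$. Define maps
$\lambda_i$ which are zero outside the orbit of $p$ by
\[\lambda(m)=\sum_i\lambda_i(m)u_i,\qquad\lambda_i(m)\in hD_{H_p}\qquad(m\in L_\beta(hp)).\]
By the uniqueness of this decomposition they are $F[H]$-linear maps $M_{\beta+1}(q)\to D_H$. We verify
that each $\lambda_i$ is a $(\beta+1)$-evaluation with gauge $B=\A p\inv$.

For $\gamma<\beta$ it annihilates $Z_\gamma(K,r)$ because it vanishes on $M_\beta(q)$. If
$z\in Z_\beta(K,hp)$, then $K\subseteq hH_ph\inv$, so $\lambda_i(z)\in hD_{H_p}$ for all $i$. Thus
$\sum\lambda_i(z)u_i=\lambda(z)=0$ forces $\lambda_i(z)=0$. Next let $m_{<g}=0$. Then $m|_r=0$ for all
cuts $r$ with $g\notin r$, so the components of $m$ at these cuts vanish. Hence $\lambda_i(m)$ is a sum
of elements of spaces $hD_{H_p}$ with $g\in hp$. For such $h$ we have $hH_p\subseteq gp\inv$, and
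Proposition \ref{approximation} gives $hD_{H_p}\subseteq\overline{\A gp\inv}\subseteq B_g$.

Some $\lambda_i(w)$ is a non-zero element of $D_H$, and it lies in $B_q$ by \eqref{flat}.
Proposition \ref{gauge}(1) yields $1\in B_q$. For $g\in q\setminus p$ we obtain
$1\in\overline{\A gp\inv}$. This contradicts Lemma \ref{neworder} and Proposition \ref{wandering}, and
\eqref{claim} is proved.

So $w\in w'+J$ with $w'\in D_H\otimes L_\beta(q)$. If $\beta=0$, then $w'=0$ as $q$ is a limit cut.
Otherwise let $\Lambda$ be any $\beta$-evaluation for $(H,q)$, with gauge $B$, and extend it to a
$(\beta+1)$-evaluation $\Lambda'$. By \eqref{limit} and \eqref{flat},
\[\oL(w')=\Lambda'(w')+B_q=\Lambda'(w)+B_q=B_q.\]
This means $w'\in Z_\beta(H,q)\subseteq J$.\qed\medskip

{\bf Proof of Theorem \ref{summation}.} The inclusion $F[G]\to\W$ is a $1$-evaluation for the pair
$(\Gamma,G)$ with gauge $\OO$. Extend it to an $\alpha$-evaluation $\Lambda$, where $L_\alpha(G)=V$, and
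put $\Sigma=\oL$.\qed

\section{Rational Closures and Hughes-Free Division Rings}

From now on $F$ is an arbitrary commutative field of characteristic zero.

\begin{theorem}\label{main}
Let $G$ be a group with an arbitrary left-order and let $\Gamma$ be a subgroup. Assume one of the
following.
\begin{enumerate}
\item[(a)] $\Gamma$ is locally indicable.
\item[(b)] $\Gamma=G$, the stabilizer of every proper cut is locally indicable, and $G$ has a central
           element $z$ such that $\langle z\rangle$ is unbounded above and below.
\end{enumerate}
Then $\R_\Gamma$ is a division ring, and its non-zero elements are continuous and monotone. In case
{\rm(a)} it is the Hughes-free division ring of fractions of $F[\Gamma]$.
\end{theorem}

Taking $\Gamma=G$ and using the uniqueness theorem of Hughes we obtain

\begin{corollary}\label{allorders}
Let $G$ be locally indicable. For every left-order of $G$ the rational closure of $F[G]$ in
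$\End(F((G)))$ is a division ring. Up to an isomorphism fixing $F[G]$ it does not depend on the order.
\end{corollary}

\begin{corollary}
Let $G$ be locally indicable and let $D$ be the Hughes-free division ring of fractions of $F[G]$. For
every left-order of $G$ there is a subring $S$ of $D$ such that $S\cap G=P$, $D^\times=GS^\times$, and
$d\in S$ or $d\inv\in S$ for each $d\in D^\times$.
\end{corollary}

{\bf Proof.} Identify $D$ with $\R_G$. A monotone $d\in\E$ satisfies $v(d(m))=\hat d(v(m))$ for
$m\neq0$. So $d\mapsto\hat d$ is an order-preserving action of $D^\times$ on $G$ which extends left
multiplication. Let $S$ consist of $0$ and all $d$ with $\hat d(e)\geq e$. This is a subring whose units
are the $d$ with $\hat d(e)=e$, and the assertions follow.\qed\medskip

Theorem \ref{main} will be derived from the next lemma. Let $F\subseteq\C$ and let $\Sigma$ be as in
Theorem \ref{summation}. We say that $f\in\U$ \emph{represents} $\varphi\in\E$ if $f\OO_G\subseteq\OO_G$
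and $\Sigma(\varphi(m))=f\Sigma(m)$ in $\W/\OO_G$ for all $m\in V$. In this case
$\Sigma(\varphi(g))=fg+\OO_G$ for $g\in G$.

\begin{lemma}\label{represent}
Let $f$ represent $\varphi$.
\begin{enumerate}
\item If $\varphi(g)\neq0$ has the leading term $ch$, then $h\inv fg\in c+\overline\mm$.
\item If $g<g'$ and $\varphi(g')\neq0$, then $\varphi(g)\neq0$ and $v(\varphi(g))<v(\varphi(g'))$.
\item If $\varphi$ is a unit of $\E$, then $f$ is a unit of $\U$ and $f\inv$ represents $\varphi\inv$.
\end{enumerate}
\end{lemma}

{\bf Proof.} (1): There is $h_1>h$ with $(\varphi(g)-ch)_{<h_1}=0$. Hence
$fg-ch\in h_1[\OO]\subseteq h[\mm]$.

(2): Let $ch$ be the leading term of $\varphi(g')$. If the assertion fails, then $\varphi(g)_{<h}=0$ and
so $h\inv fg\in\overline\OO$. Since $g\inv g'\in\mm$, we get $h\inv fg'\in\overline\mm$. By (1) this gives
$c\in\overline\mm$, contrary to Lemma \ref{local}.

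(3): Let $g\in G$ and $h=v(\varphi(g))$. By (1) and Lemma \ref{local}, $f$ is a unit and
$g\inv f\inv h\in\overline\OO$. Thus $f\inv\OO_G\subseteq f\inv h[\OO]\subseteq g[\OO]$. As $g$ is
arbitrary, $f\inv\OO_G\subseteq\OO_G$. Now apply $f\inv$ to $\Sigma(m)=f\Sigma(\varphi\inv(m))$.\qed\medskip

{\bf Proof of Theorem \ref{main}.} First let $F\subseteq\C$. In both cases $\Gamma$ satisfies the
assumption of Section \ref{sums}. Let $\mathcal S$ be the rational closure of $F[\Gamma]$ in $\E$. The
elements of $\E$ which are represented by an element of $D_\Gamma$ form a subring containing $F[\Gamma]$.
By Lemma \ref{represent}(3) this subring contains $\mathcal S$.

Let $\varphi\in\mathcal S$ be represented by $f\in D_\Gamma$ and suppose that $\varphi(g)=0$ for some $g$.
We claim that $\varphi=0$. In case (a) we use $fg\in\OO_G$. If $f\neq0$, then Proposition \ref{gauge}(1)
gives $g\in\OO_G\subseteq g[\mm]$, contrary to Lemma \ref{local}. So $f=0$, and Lemma \ref{represent}(1)
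shows that $f=0$ implies $\varphi=0$. In case (b) the element $z$ commutes with $F[G]$ and hence with
$\mathcal S$. For any $g'\in G$ there is $n\in\Z$ with $g'z^n>g$. By Lemma \ref{represent}(2) we have
$z^n\varphi(g')=\varphi(g'z^n)=0$. This proves the claim.

By the claim and Lemma \ref{represent}(2), every non-zero $\varphi\in\mathcal S$ is increasing. The
hypotheses (a) and (b) are invariant under reversing the order, and transposition maps $\mathcal S$ onto
the corresponding ring for the reverse order. Hence $\varphi^t$ is increasing too. By
Lemma \ref{transpose} and Theorem \ref{dubrovin}, $\varphi$ is monotone and a unit of $\E$. So
$\mathcal S$ is a division ring and equals $\R_\Gamma$.

In case (a) we have also seen that $\varphi=0$ if and only if $f=0$. Therefore $\varphi\mapsto f$ is a
well-defined embedding $\R_\Gamma\to D_\Gamma$ fixing $F[\Gamma]$. Its image is a division ring, so it is
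onto, and $\R_\Gamma$ is Hughes-free by Theorem \ref{JLA}.

Now let $F$ be arbitrary. Each finitely generated subfield $F_0$ embeds into $\C$. By Lemma \ref{matrix}
the ring $\R_\Gamma$ formed over $F_0$ is a division subring of $\E$ generated by $F_0[\Gamma]$, and its
non-zero elements are monotone. These rings form a directed system. Their union is a division ring
generated by $F[\Gamma]$, so it is $\R_\Gamma$. A linear relation violating Hughes-freeness would already
occur over some $F_0$.\qed

\section{Amenable Extensions and an Example}\label{applications}

A torsion-free group $G$ satisfies the strong Atiyah conjecture over $\C$ if every matrix over $\C[G]$
has integral von Neumann rank. This is equivalent to $D_G$ being a division ring for $F=\C$
(cf. \cite[Lemma 10.39]{Lu}). For locally indicable groups it is the main result of \cite{JL}. In the
next theorem the factor group may have torsion.

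\begin{theorem}\label{amenable}
Let $G$ be a left-ordered group with a locally indicable normal subgroup $N$ such that $G/N$ is amenable.
Then $\R_G$ is a division ring which, up to an isomorphism fixing $F[G]$, does not depend on the
left-order. Moreover, $G$ satisfies the strong Atiyah conjecture over $\C$.
\end{theorem}

{\bf Proof.} We apply Theorem \ref{main} with $\Gamma=N$. The division ring $\R_N$ is normalized by $G$.
Like $F[N]$, it commutes with the projection of $V$ onto the series supported in any coset of $N$. Let
$\varphi=\varphi_1g_1+\dots+\varphi_ng_n$, where $n\geq1$, the $\varphi_i\in\R_N$ are non-zero, and the
cosets $Ng_i$ are distinct. For $x\in G$ the series $\varphi_i(g_ix)$ have disjoint supports, so
$\hat\varphi(x)=\min_i\hat\varphi_i(g_ix)$. The minimum of finitely many order automorphisms is an order
automorphism, its inverse being the maximum of their inverses. Hence $\varphi$ is monotone and a unit
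of $\E$.

The ring $S$ generated by $\R_N$ and $G$ is therefore a crossed product of $G/N$ over $\R_N$ whose non-zero
elements are units of $\E$. It is an Ore domain by the well-known argument of D. Tamari. Indeed, for
non-zero $a,b\in S$ amenability provides a finite $Y\subseteq G/N$ with
$|Y(\supp a\cup\supp b)|<2|Y|$. Then $xa=yb$, with $x,y$ supported in $Y$, is a linear system over $\R_N$
with more unknowns than equations. Thus $\R_G$ is the Ore division ring of fractions of $S$.

An isomorphism between division rings of fractions of $F[N]$ which fixes $F[N]$ is compatible with the
conjugation by $G$, since this can be checked on $F[N]$. By the uniqueness theorem of Hughes, $S$ and
$\R_G$ are thus independent of the order.

For the same reason, if $F=\C$, the isomorphism $\R_N\to D_N$ from the proof of Theorem \ref{main} extends
to a homomorphism $S\to D_G$ fixing $\C[G]$. It sends $\varphi$ to $f=\sum f_ig_i$, where $f_i$
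represents $\varphi_i$. Let $c_ih_i$ be the leading term of $\varphi_i(g_i)$. The $h_i$ are distinct, and
we may assume that $h_1$ is the least. Lemma \ref{represent}(1) gives $h_1\inv f\in c_1+\overline\mm$, so
$f$ is a unit. Hence the homomorphism extends to $\R_G$. Its image is a division ring containing $\C[G]$
and so equals $D_G$.\qed\medskip

Since the pure braid groups are locally indicable, Theorem \ref{amenable} proves Dubrovin's conjecture in
characteristic zero for all left-orders of all braid groups $B_n$, among them the Dehornoy order. A
non-Conradian order of $B_3$ is discussed in \cite[Section 9]{Gr}, and the Atiyah conjecture for braid
groups goes back to \cite{LS}.

As an example for case (b) of Theorem \ref{main}, let $G$ be the group of all increasing
$C^1$-diffeomorphisms of $\mathbb R$ which commute with the translation $z:x\mapsto x+1$. It contains the
universal covering group of ${\rm SL}_2(\mathbb R)$ and is not locally indicable (cf. \cite{Th}).
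Enumerate the rational numbers as $x_0=0,x_1,x_2,\dots$ and put $g<h$ if $g(x_i)<h(x_i)$ for the first $i$
at which the values differ. This is a left-order in which the central subgroup $\langle z\rangle$ is
unbounded above and below. If $q$ is a proper cut, then $y=\sup\{g(0)\mid g\in q\}$ is finite and is fixed
by $G_q$. So $G_q$ acts faithfully on $[y,y+1]$ by increasing $C^1$-diffeomorphisms, and every such group
is locally indicable by W.P. Thurston's stability theorem \cite{Th}. Consequently $\R_G$ is a division
ring, and $F[G]$ embeds into a division ring for every field $F$ of characteristic zero.

\end{document}
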